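\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{On making strategic agents improve when gaming is cheaper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the linear model of Ahmadi, Beyhaghi, Blum, and Naggita, in which agents can raise improvement features, which change their true qualification, and gaming features, which do not. The difficult case is when gaming is $\kappa>1$ times as cost-effective as improvement. Finding the best classifier for a given population is then NP-hard.

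We show that, given enough improvement features, a nearly first-best classifier can be built without looking at the population. The classifier is drawn at random and then published. Each agent, wherever it starts, is a false positive with probability at most $\delta$. Each agent who could become qualified by spending a $1-\gamma$ fraction of its value for acceptance is a true positive with probability at least $1-\delta$. For equally effective improvement features, the number needed is $(1+o(1))\,\kappa(\kappa-1)\ln(1/\delta)/\gamma$ as $\delta\to0$ and then $\gamma\to0$. The lower bound applies to all classifiers, even those designed for the population. The construction extends to nonlinear notions of qualification, and to a designer who does not know which features are gaming features.
\end{abstract}

\section{Introduction}

Suppose an employer certifies technicians on the basis of a long list of measurements. Many of them record practical skills, and a candidate who works on one of those becomes a better technician. A few record things such as performance on a written test. The test is informative about a candidate who has not prepared for it, so the employer cannot drop it. However, coaching raises the test score cheaply and teaches nothing. If the employer publishes its true scoring formula, every borderline candidate buys coaching. If it raises the cutoff by the amount that coaching can add, its decisions become correct, but candidates who could have become qualified through practice are turned away. Is there a published rule that certifies almost no unqualified candidates, and that leads almost everyone who could become qualified to do so?

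Ahmadi, Beyhaghi, Blum, and Naggita \cite{ABBN22} formalized this problem. In their linear model, the \emph{efficiency} of a feature is the increase in score that one unit of cost buys. The problem is easy unless the most efficient feature is a gaming feature. For that case, they observe that raising the cutoff is safe but produces no improvement. They give algorithms in two dimensions and a test for the existence of a perfect linear classifier. In general dimension, they prove that maximizing true positives subject to no false positives is NP-hard. This leaves open whether one can reliably get agents to improve when there are many features.

We show that one can, and we determine how many features it takes. We consider two settings, defined formally in Section~\ref{sec:model}.

\begin{description}
\item[Known Improvement Features:] The designer knows $k$ improvement features of efficiency $r$, and the best gaming feature has efficiency $\kappa r$. Acceptance is worth $1$ to an agent. We want every agent who can become qualified at cost $1-\gamma$ to do so and be accepted, and no agent to be a false positive. Each of these may fail with probability $\delta$ for any given agent. We prove that this is possible with
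\[
k=(1+o(1))\,\frac{\kappa(\kappa-1)}{\gamma}\,\ln\frac1\delta
\]
features and impossible with asymptotically fewer, as $\delta\to0$ and then $\gamma\to0$ (Corollary~\ref{cor:sharp}). In particular, for $n$ agents and fixed $\kappa$ and $\gamma$, $O(\log n)$ improvement features let us efficiently find a classifier with no false positives under which all such agents are true positives.

\item[Unknown Improvement Features:] The designer knows the scoring formula and the costs, but not which features can be gamed. It knows only a lower bound $\mu$ on the true improvement that results from spreading one unit of cost evenly over $k$ features. We show that, for large $k$, this one number suffices to qualify and accept agents who start up to almost $\mu$ below the cutoff, again with few false positives (Theorem~\ref{thm:unknown}).
\end{description}

The idea is to make the final feature vector carry evidence of effort. We add to the true score a small sawtooth function of each improvement feature, with an independent random phase. The contribution of that feature then becomes a staircase, with short steep steps and long flat stretches. Every agent is likely to start on a steep step of many features, and climbing those steps pays better than gaming. At the same time, the sum of the sawtooth functions at the agent's starting point is tightly concentrated. A large sum therefore shows that the agent has climbed, although the classifier never sees where it started. To obtain the optimal number of features, we replace the sawtooth by the distance to a random code.

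Our guarantees use the linear costs of \cite{ABBN22}, known costs for the features that carry a staircase, and starting points that do not depend on the random phases. They give up a $\gamma$ fraction of the possible improvement and require many features, so they are consistent with the NP-hardness of exact optimization.

\subsection{Related Work}

Hardt et al.\ \cite{HMPW16} study agents who can only game. The work closest to ours is \cite{ABBN22} (see also \cite{Nag26}), whose model we adopt and whose shifted classifier is the base of our construction. Their nonlinear classifiers are fitted to a given finite set of agents. We know of no earlier classifier that produces improvement in this model for arbitrary populations when gaming is more efficient.

Kleinberg and Raghavan \cite{KR19} show that, for a single agent, linear mechanisms can induce every effort profile that monotone mechanisms can. Alon et al.\ \cite{ADPTT20} show that nonlinear mechanisms help when agents convert effort into features in different ways. Our agents differ only in their unobserved starting points, and this already separates the two classes. Haghtalab et al.\ \cite{HILW20} maximize total improvement under Euclidean costs, and \cite{ABBN23} places target levels on a line for agents who do not game.

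Attias et al.\ \cite{ABNSSW25} study PAC learning when agents can improve. Shrivastava et al.\ \cite{SARMGG26} learn linear classifiers under the costs that we use. Trachtenberg and Rosenfeld \cite{TR25} describe how strategic responses deform nonlinear decision boundaries. Other recent work deters gaming with additional instruments, such as audits \cite{EF26} or repeated promotion and relegation \cite{HAL26}. We use a single binary decision.

Miller, Milli, and Hardt \cite{MMH20} prove that, in general, designing a classifier that induces improvement requires solving a causal inference problem. Section~\ref{sec:unknown} gives a setting in which one aggregate causal quantity is all that the designer needs.

Braverman and Garg \cite{BG20} and Ederer, Holden, and Meyer \cite{EHM18} counter gaming with randomness whose outcome the agent does not know when it acts. Our agents see the realized classifier. The idea that concentration over many dimensions can overcome incentive constraints appears in the work of Jackson and Sonnenschein \cite{JS07}, who use a known prior. Our random phases play the role of that prior. Random phases are known in quantization as dithering \cite{Zam14}, and random covering codes go back to Shannon \cite{Sha59}.

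\paragraph*{Organization of the Paper.}
Section~\ref{sec:model} gives the model and shows that linear classifiers fail. Section~\ref{sec:alg} presents the staircase and code classifiers. Section~\ref{sec:lower} proves the matching lower bound. Section~\ref{sec:unknown} treats unknown improvement features.

\section{Model}\label{sec:model}

For a vector $w$, let $|w|$ be its $\ell_1$ norm and let $w^+,w^-\ge0$ be its positive and negative parts. Let $w_S$ be its restriction to a set $S$ of coordinates, padded with zeros when needed.

\subsection{Linear and Monotone Models}

There are $d$ features, divided into improvement features $I$ and gaming features $G$. We rescale them so that raising any feature costs $1$ per unit. Lowering a feature is free. A point $x$ is qualified if $F(x)\ge0$, and we call $-F(x)$ its \emph{gap}.

In the \emph{linear model} of \cite{ABBN22}, $F(x)=\sum_j r_jx_j-b$, where $r_j\ge0$ is the efficiency of feature $j$. Some of our results hold in a more general \emph{monotone model}. There, $F$ is any continuous nondecreasing function with the following two properties. Raising a gaming feature by $t$ raises $F$ by at most $Rt$. Raising a feature in a known set $J\subseteq I$ by $t$ raises $F$ by at least $rt$. Throughout, $\kappa=R/r$.

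A classifier is a closed set $A\subseteq\R^d$ of accepted points. An agent starting at $x$ can \emph{afford} $p$ if $|(p-x)^+|\le1$. If it can afford a point of $A$, it moves to a cheapest one and is classified as positive. Otherwise it is classified as negative. Its true position agrees with $p$ on $I$ and with $x$ on $G$. A positively classified agent is a true positive if this position is qualified, and a false positive otherwise.

All classifiers that we construct are monotone, so lowering a feature never helps. We assume that agents do not lower features for no benefit. Their moves then have the form $x\mapsto x+w$ with $w\ge0$. All other ties may be broken arbitrarily.

\subsection{Reach and Error}

A \emph{random classifier} is a distribution over classifiers. One classifier is drawn and published, and then the agents respond.

\begin{definition}[reach and error]
A random classifier has \emph{reach} $\rho$ and \emph{error} $\delta$ if the following hold for every fixed starting point $x$. The agent is a false positive with probability at most $\delta$. If the gap of $x$ is at most $\rho$, the agent is a true positive with probability at least $1-\delta$.
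\end{definition}

Consider the linear model in which the best improvement feature has efficiency $r$ and the best gaming feature has efficiency $R>r$. No agent with gap above $r$ can afford to become qualified, so reach $r$ is the first-best. Reach $(1-\gamma)r$ covers all agents who can become qualified at cost $1-\gamma$. The shifted classifier $\{F\ge R\}$ has reach $0$ and error $0$ \cite[Lemma 2]{ABBN22}. Randomizing over linear classifiers does not help.

\begin{proposition}\label{prop:linear}
In this setting, every random linear classifier with positive reach has error at least $1/2$.
\end{proposition}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

We use two standard bounds on a sum $Z$ of at most $k$ independent random variables \cite{Hoe63}. If each lies in an interval of length $a$, Hoeffding's inequality bounds both $\Pr[Z\ge\E Z+s]$ and $\Pr[Z\le\E Z-s]$ by $e^{-2s^2/(ka^2)}$. If each lies in $[0,1]$, the Chernoff bound gives $\Pr[Z\le\E Z/2]\le e^{-\E Z/8}$. Running times count arithmetic operations and draws of uniform real numbers.

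\section{Algorithmic Results}\label{sec:alg}

In this section we first reduce the problem to constructing a random function that we call a bonus. We then give a simple bonus, followed by one that uses an optimal number of features.

\subsection{Properties of Bonus Classifiers}

\begin{definition}[bonus, good point]
A random function $H:\R^k\to\R$ is an \emph{$(L,r,h,\delta)$-bonus} if:
\begin{enumerate}[label=(B\arabic*)]
\item Every realization satisfies $-r|w|\le H(y+w)-H(y)\le L|w|$ for all $y$ and all $w\ge0$.
\item Every fixed $y$ is \emph{good} with probability at least $1-\delta$. Here $y$ is good if $0\le H(y)\le h$ and there is a $v\ge0$ with $|v|=1$ and $H(y+v)=H(y)+L$.
\end{enumerate}
For a set $J$ of $k$ improvement features, the associated \emph{bonus classifier} is
\[
A=\{x:\ F(x)+H(x_J)\ge L+h\}.
\]
\end{definition}

By (B1), the bonus classifier is monotone when $F$ grows at rate at least $r$ in each feature of $J$. Our first lemma takes $L=R$, so that the bonus alone pays as much for improvement as $F$ can pay for gaming.

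\begin{lemma}\label{lem:monotone}
In the monotone model, the classifier associated with an $(R,r,h,\delta)$-bonus has reach $r-h$ and error $\delta$. Moreover, if $x_J$ is good, then every affordable move $w\ge0$ from $x$ into $A$ leaves the agent qualified.
\end{lemma}
\begin{proof}
Suppose that $x_J$ is good, $w\ge0$, $|w|\le1$, and $x+w\in A$. The true position is $x+w_I$, and
\begin{align*}
F(x+w_I)&\ge F(x+w)-R|w_G|\\
&\ge R+h-H(x_J+w_J)-R|w_G|\\
&\ge R+h-H(x_J)-R|w_J|-R|w_G|\ \ge\ 0.
\end{align*}
So the agent is not a false positive. If also $F(x)\ge h-r$, then the move $v$ from (B2) gives
\[
F(x+v)+H(x_J+v)\ge F(x)+r+R\ge R+h.
\]
The agent can therefore afford a point of $A$, and is a true positive.
\end{proof}

When the features in $J$ are equally efficient, a smaller slope suffices. This is what gives the sharp constant.

\begin{lemma}\label{lem:linear}
In the linear model, suppose that every feature has efficiency at most $R$ and that those in $J$ have efficiency exactly $r$. If $L>R-r$, the classifier associated with an $(L,r,h,\delta)$-bonus has reach $r-h$ and error $\delta$.
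\end{lemma}
\begin{proof}
Suppose that $x_J$ is good, and let $S(x)=F(x)+H(x_J)$. If $S(x)\ge L+h$, the agent does not move. It is qualified because $F(x)\ge L$.

Otherwise, let $u=(L+h-S(x))/(L+r)$. A move $w\ge0$ raises $S$ by at most $(L+r)|w|$, and by strictly less if it raises a feature outside $J$. By (B1) and (B2), $H(x_J+\lambda v)=H(x_J)+L\lambda$ for all $\lambda\in[0,1]$, so moves along $v$ attain this bound. Hence the agent can afford $A$ exactly when $u\le1$. In that case every cheapest move has length $u$ and is supported on $J$. At the true position, $F$ equals
\[
F(x)+ru=L(1-u)+h-H(x_J)\ge0.
\]
Finally, if $F(x)\ge h-r$, then $S(x)\ge h-r$ and so $u\le1$.
\end{proof}

\subsection{Nearly First-Best Reach with Staircases}

\textbf{Overview of Algorithm~\ref{alg:stairs}.} Each feature in $J$ receives a copy of the same sawtooth, shifted by an independent random phase. The teeth are just large enough that a typical agent has two units of climbing available in total. They are small enough that their sum at a fixed point varies by only $O(1/\sqrt k)$, for fixed $R$ and $r$.

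\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$F$, a set $J$ of $k$ improvement features, $R$, $r$, $\gamma$}
$q\leftarrow 1/(\kappa+1)$;\quad $\ell\leftarrow 4/(qk)$;\quad $h\leftarrow\gamma r$\;
Let $\phi$ be the continuous function of period $\ell/q$ with $\phi(0)=0$, slope $R$ on $[0,\ell]$, and slope $-r$ on $[\ell,\ell/q]$\;
Draw $\omega_j$ uniformly from $[0,\ell/q)$, independently for $j\in J$\;
$H(y)\leftarrow h/2+\sum_{j\in J}\bigl(\phi(y_j+\omega_j)-R\ell/2\bigr)$\;
\Return $\{x:F(x)+H(x_J)\ge R+h\}$\;
\caption{The staircase classifier.}\label{alg:stairs}
\end{algorithm}

\begin{theorem}\label{thm:stairs}
Consider the monotone model with $\kappa\ge1$, and let $\gamma,\delta\in(0,1)$. If
\[
k\ge 32\,\kappa^2(\kappa+1)^2\,\gamma^{-2}\ln(4/\delta),
\]
then Algorithm~\ref{alg:stairs} has reach $(1-\gamma)r$ and error $\delta$. The bonus can be drawn and evaluated in time $O(k)$.
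\end{theorem}
\begin{proof}
By Lemma~\ref{lem:monotone}, it suffices to show that $H$ is an $(R,r,h,\delta)$-bonus. Property (B1) follows from the slopes of $\phi$. Fix $y$. The positions $s_j=(y_j+\omega_j)\bmod(\ell/q)$ are independent and uniform.

First, we bound $H(y)$. Each $\phi(s_j)$ lies in $[0,R\ell]$ and has mean $R\ell/2$. By Hoeffding's inequality,
\[
\Pr\bigl[H(y)\notin[0,h]\bigr]\le2\exp\Bigl(-\frac{h^2}{2kR^2\ell^2}\Bigr)
=2\exp\Bigl(-\frac{\gamma^2k}{32\kappa^2(\kappa+1)^2}\Bigr)\le\frac\delta2 .
\]

Next, we find the move $v$. Let $C_j=(\ell-s_j)^+$ be the distance that feature $j$ can climb at slope $R$. Then $C_j\in[0,\ell]$ and $\E C_j=q\ell/2=2/k$. The Chernoff bound for $\sum_jC_j/\ell$ gives
\[
\Pr\Bigl[\sum_jC_j<1\Bigr]\le e^{-qk/16}\le\frac\delta2 .
\]
When $\sum_jC_j\ge1$, the vector with coordinates $v_j=C_j/\sum_iC_i$ satisfies $|v|=1$ and $H(y+v)=H(y)+R$.
\end{proof}

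The classifier has several further properties, all of which can be read from the proofs.
\begin{enumerate}[label=(\alph*)]
\item \emph{no data}: The guarantee holds for each agent separately. It therefore holds for every population and every subgroup at once.
\item \emph{no need for optimal responses}: An agent at a good point is qualified after any affordable upward move into $A$. If its gap is at most $(1-\gamma)r$, it can find such a move by climbing the steps on which it starts.
\item \emph{heterogeneous gaming costs}: Gaming costs may be unknown and may differ between agents, provided that one unit of cost spent on gaming raises $F$ by at most $R$.
\end{enumerate}

\subsection{Sufficient Number of Improvement Features}

The number of features in Theorem~\ref{thm:stairs} grows as $\kappa^4/\gamma^2$. The main result of this subsection reduces this to $\kappa^2/\gamma$. For $v\in\R^m$, define the asymmetric distance
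\[
D(v)=L|v^+|+r|v^-|.
\]

\textbf{Overview of Algorithm~\ref{alg:code}.} The features are divided into $B$ blocks of size $m$, and each block receives a random periodic set of codewords. The bonus rewards closeness to the nearest codeword. In high dimension this distance is sharply concentrated, so the initial bonus is small. An agent can raise the bonus at rate $L$ by increasing the coordinates in which the codeword lies above it.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{$L,r,h>0$ and positive integers $B,m,c$}
$q\leftarrow\dfrac r{L+r}$;\quad $s\leftarrow\dfrac{\sqrt{L+h}}{\sqrt{L+h}+\sqrt h}$;\quad $t\leftarrow\dfrac{L+h}{s^2qB}$;\quad $P\leftarrow\dfrac tL+\dfrac tr$\;
\For{$i=1,\dots,B$}{
Draw $c\cdot m!$ independent uniform points of $[0,P)^m$\;
Let $\cC_i$ consist of these points and their translates by $P\mathbb Z^m$\;
$H_i(y)\leftarrow\bigl(t-\min_{z\in\cC_i}D(z-y)\bigr)^+$\;
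}
\Return $H(y^1,\dots,y^B)=\sum_iH_i(y^i)$\;
\caption{The code bonus on $k=Bm$ features.}\label{alg:code}
\end{algorithm}

The following lemma controls the fraction of the distance to a codeword that points upward.

\begin{lemma}\label{lem:direction}
Let $v$ be uniform on $\{v\in\R^m:D(v)<t\}$, let $f=L|v^+|/D(v)$, and let $q=r/(L+r)$. Then $f$ is independent of $D(v)$, and $\E e^{-\lambda mf}\le e^{-qm\lambda/(1+\lambda)}$ for every $\lambda>0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{lemma}\label{lem:code}
Let $\Gamma=qh/(\sqrt{L+h}+\sqrt h)^2$ and $\eta\in(0,1)$. Algorithm~\ref{alg:code} returns an $(L,r,h,\delta)$-bonus with
\[
\delta= Be^{-c}+2(c/\eta)^Be^{-(1-\eta)\Gamma k}.
\]
It can be drawn and evaluated in time $O(kc\cdot m!)$.
\end{lemma}
\begin{proof}
For $w\ge0$ we have $D(v)-L|w|\le D(v-w)\le D(v)+r|w|$, which gives (B1).

Fix $y$ and a block $i$, and abbreviate $H_i=H_i(y^i)$. Each drawn point has exactly one translate $z$ for which $z-y^i$ lies in the cube $[-t/r,t/L)^m$. All its other translates satisfy $D(z-y^i)\ge t$ and can be ignored. This gives the running time. The $c\cdot m!$ remaining displacements are independent and uniform in the cube.

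The set $\{D\le a\}$ is a union of $2^m$ simplices, of total volume $a^m(1/L+1/r)^m/m!$. So for $0\le a\le t$, each displacement $v$ satisfies
\begin{equation}\label{eq:volume}
\Pr[D(v)\le a]=(a/t)^m/m!\,.
\end{equation}
We now bound the probabilities of three bad events.

\emph{Some block has no codeword at distance less than $t$.} By \eqref{eq:volume}, this has probability at most $B(1-1/m!)^{c\cdot m!}\le Be^{-c}$.

\emph{The initial bonus exceeds $h$.} Let $X_i=mH_i/t\in[0,m]$. By \eqref{eq:volume} and a union bound,
\[
\Pr[X_i>a]\le c(1-a/m)^m\le ce^{-a}\qquad(0\le a\le m).
\]
Thus $X_i$ is stochastically dominated by $\ln c$ plus a standard exponential variable, and $\E e^{(1-\eta)X_i}\le c/\eta$. Our parameters satisfy $mh/t=\Gamma k$. Since the blocks are independent, Markov's inequality gives
\[
\Pr[H(y)>h]=\Pr\Bigl[\sum_iX_i>\Gamma k\Bigr]\le(c/\eta)^Be^{-(1-\eta)\Gamma k}.
\]

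\emph{The nearest codewords do not point upward enough.} Let $v^i$ be the displacement to the nearest codeword in block $i$, and let $f_i=L|(v^i)^+|/D(v^i)$. If $D(v^i)\ge t$, let $f_i$ instead be a fresh copy of the variable $f$ of Lemma~\ref{lem:direction}. The choice of the nearest codeword depends only on the values of $D$. By the independence in Lemma~\ref{lem:direction}, the $f_i$ are therefore independent copies of $f$. Taking $\lambda=1/s-1$ gives
\[
\Pr\Bigl[\sum_if_i<s^2qB\Bigr]\le\exp\Bigl(\lambda s^2qk-\frac{qk\lambda}{1+\lambda}\Bigr)=e^{-qk(1-s)^2}=e^{-\Gamma k}.
\]

The three probabilities sum to at most $\delta$. Suppose that none of the events occurs. Then $0\le H(y)\le h$, and $D(v^i)=t-H_i$ in every block. Let $V=((v^1)^+,\dots,(v^B)^+)$. Since $f_i\le1$,
\[
L|V|=\sum_if_i(t-H_i)\ge ts^2qB-h=L.
\]
Hence $|V|\ge1$. A move $w$ with $0\le w\le(v^i)^+$ decreases the distance to the chosen codeword by exactly $L|w|$. So the move $V/|V|$ raises $H$ by at least $L$, and by (B1) it raises $H$ by exactly $L$. Thus $y$ is good.
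\end{proof}

\begin{theorem}\label{thm:code}
Fix $\kappa>1$ and $\gamma\in(0,1)$. As $\delta\to0$, there is a monotone random classifier with reach $(1-\gamma)r$ and error $\delta$ in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item In the linear model, all efficiencies are at most $\kappa r$, and the number of improvement features of efficiency $r$ is at least
\[
(1+o(1))\,\frac{\kappa\,(\sqrt{\kappa-1+\gamma}+\sqrt\gamma)^2}{\gamma}\,\ln\frac1\delta .
\]
\item In the monotone model,
\[
|J|\ge(1+o(1))\,\frac{(\kappa+1)(\sqrt{\kappa+\gamma}+\sqrt\gamma)^2}{\gamma}\,\ln\frac1\delta .
\]
\end{enumerate}
The bonus can be drawn and evaluated in time $(1/\delta)^{o(1)}$. The $o(1)$ terms depend only on $\kappa$, $\gamma$, and $\delta$.
\end{theorem}
\begin{proof}
Let $\Delta=\ln(1/\delta)$, $B=\lceil\sqrt\Delta\,\rceil$, $\eta=1/B$, $c=\lceil\ln(2B/\delta)\rceil$, and $h=\gamma r$. Take $L=R-r+r/B$ in case (i) and $L=R$ in case (ii). Then $1/\Gamma$ tends to the coefficient of $\ln(1/\delta)$ in the statement. Set
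\[
m=\Bigl\lceil\frac{\ln(4/\delta)+B\ln(cB)}{(1-\eta)\Gamma B}\Bigr\rceil .
\]
Each of the two error terms in Lemma~\ref{lem:code} is then at most $\delta/2$. Since $B\ln(cB)=o(\Delta)$, we use $Bm=(1+o(1))\Delta/\Gamma$ features. Since $m=O(\sqrt\Delta)$, the running time is $e^{o(\Delta)}$. Lemmas~\ref{lem:linear} and~\ref{lem:monotone}, applied to these $Bm$ features, give (i) and (ii) respectively.
\end{proof}

\subsection{No False Positives on a Finite Population}

We now return to the objective that is NP-hard to optimize exactly \cite[Corollary 1]{ABBN22}.

\begin{corollary}\label{cor:finite}
Given $n$ agents, suppose that the hypothesis of Theorem~\ref{thm:stairs} or Theorem~\ref{thm:code} holds with $\delta=1/(2n)$. Then we can find a classifier with no false positives under which every agent with gap at most $(1-\gamma)r$ is a true positive. The expected time is $O(nk)$ in the first case and $n^{1+o(1)}$ in the second.
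\end{corollary}
\begin{proof}
Draw the bonus and check, for every agent, that none of the bad events in its analysis occurs. Each check takes the time of one evaluation, up to a constant factor. All checks succeed with probability at least $1/2$, and we repeat until they do. All $n$ starting points are then good.
\end{proof}

\begin{remark}
Suppose that no improvement feature is more efficient than $r$. Then these true positives include every agent who could be a true positive under any classifier, with any number of false positives, if acceptance were worth $1-\gamma$ instead of $1$.
\end{remark}

\section{Necessary Number of Improvement Features}\label{sec:lower}

In this section we show that Theorem~\ref{thm:code} is tight, even for classifiers that are designed with full knowledge of the population. We work in the linear model. Let $j^*$ be a gaming feature of efficiency $R$, and suppose that all improvement features have efficiency at most $r<R$.

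For $y\in\R^I$ and $g\in\R$, let $x(y,g)$ be the point with improvement coordinates $y$, gap $g$, and all gaming coordinates other than $j^*$ equal to zero. Let $\cD_{N,g}$ be the distribution of $x(y,g)$ for $y$ uniform in $Q=[0,N]^I$.

\begin{theorem}\label{thm:lower}
Let $0\le\theta<\rho\le r$, and suppose that at most $k$ improvement features have efficiency greater than $\theta$. Put
\[
\Lambda=\max\Bigl\{1,\ \frac{k(1-\theta/r)}{\kappa(\kappa-1)}\Bigr\}.
\]
Consider any deterministic or random classifier. Suppose that an agent drawn from $\cD_{N,\rho}$ is classified as positive with probability at least $\alpha$. Suppose also that, for every $g>0$, an agent drawn from $\cD_{N,g}$ is a false positive with probability at most $\delta$. Then for every $\eta\in(0,1/2]$,
\[
\alpha\le\frac{4\kappa}{\eta}\Bigl(\delta+\frac1N\Bigr)\Bigl(\frac{r-\theta}{\rho-\theta}\Bigr)^{\Lambda/(1-\eta)} .
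\]
\end{theorem}

The proof compares an agent who improves with one who starts a little further along the same path. The second agent can spend the saved cost on gaming, so it is accepted with a larger gap. Consequently the acceptance probability cannot fall quickly as the gap grows. Once the gap exceeds $r$, every accepted agent is a false positive.

\begin{proof}
Fix a realization $A$ of the classifier. Let $\cA_g$ be the set of $y$ for which $x(y,g)$ can afford a point of $A$. These sets shrink as $g$ grows, since increasing $g$ lowers coordinate $j^*$. Normalize Lebesgue measure so that $Q$ has measure $1$. Let $a(g)$ be the measure of $\cA_g\cap Q$, and let $\varphi(g)$ be the measure of the false positives in it.

Fix $g>\theta$ and $s>0$. Let $S=Q\cap(\cA_g\setminus\cA_{g+s})$, which has measure $\beta=a(g)-a(g+s)$. For $y\in S$ and $j\in I$, let $v_j(y)\le1$ be the supremum of $(p_j-y_j)^+$ over all $p\in A$ that $x(y,g)$ can afford. The sets $\cA_g$ and the functions $v_j$ are Borel, because projections of closed sets are countable unions of compact sets. The proof has three parts.

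\emph{First, we bound the movement in one feature.} Let $\tau=s/(R-r)$. We claim that
\begin{equation}\label{eq:one}
\int_Sv_j(y)\,dy\le\tau\Bigl(\beta+\frac{a(g+s)}\kappa+\frac1N\Bigr).
\end{equation}
Let $y\in S$, and suppose that $x(y,g)$ can afford some $p\in A$ with $v=p_j-y_j>\tau$. For $t\ge0$, raise the starting value of feature $j$ by $t$ and lower that of feature $j^*$ by $\min\{t,v\}$. The new agent can still afford $p$, because it saves $\min\{t,v\}$ on feature $j$ and pays at most that much more on feature $j^*$. Its gap is at least $g+R\min\{t,v\}-rt$. Therefore
\[
y+te_j\in\cA_{g+s}\qquad\text{whenever}\qquad\tau\le t\le(Rv-s)/r,
\]
where $e_j$ is the $j$th unit vector. This interval of values of $t$ has length $\kappa(v-\tau)$ and is contained in $[0,\kappa]$.

Now restrict attention to one line in direction $e_j$, parametrized by coordinate $j$. Let $C$ be the part of $\cA_{g+s}$ on this line that lies in $[0,N+\kappa]$. Assign each $y\in S$ on the line with $v_j(y)>\tau$ to the connected component $K$ of $C$ that contains $y_j+\tau$. By the previous paragraph,
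\[
\operatorname{length}(K)\ge\kappa(v_j(y)-\tau).
\]
Since $y\notin\cA_{g+s}$, the left endpoint of $K$ lies in $[y_j,y_j+\tau]$. Hence the points assigned to any one component lie in an interval of length $\tau$. Summing over the countably many components of positive length, the integral of $(v_j-\tau)^+$ over the part of $S$ on this line is at most $(\tau/\kappa)\operatorname{length}(C)$. Integrating over all lines gives
\[
\int_S(v_j-\tau)^+\le\frac\tau\kappa\Bigl(a(g+s)+\frac\kappa N\Bigr).
\]
Adding $\tau\beta$ proves \eqref{eq:one}.

\emph{Second, we sum over the features.} Let $J$ be the set of improvement features of efficiency greater than $\theta$. A subset of $S$ of measure at least $\beta-\varphi(g)$ consists of true positives. Such an agent moves to a point $p$ with $\sum_{j\in I}(p_j-y_j)^+\le1$ and
\[
g\le\sum_{j\in I}r_j(p_j-y_j)^+\le\theta+(r-\theta)\sum_{j\in J}v_j(y).
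\]
Integrating and applying \eqref{eq:one},
\[
(g-\theta)(\beta-\varphi(g))\le\frac{k(r-\theta)}{R-r}\,s\Bigl(\beta+\frac{a(g+s)}\kappa+\frac1N\Bigr).
\]
The fraction in front is at most $\kappa\Lambda$. Choose $s=\sigma(g-\theta)$ with $\sigma=\eta/(\kappa\Lambda)$. Then
\begin{equation}\label{eq:step}
(1-\eta)\bigl(a(g)-a(g+s)\bigr)\le\frac\eta\kappa\,a(g+s)+\varphi(g)+\frac1N .
\end{equation}
This inequality is linear in $a$ and $\varphi$, so it also holds for their expectations over the draw of $A$. From now on $a$ and $\varphi$ denote these expectations. In particular, $\varphi(g)\le\delta$.

\emph{Finally, we iterate.} Let $M=(\kappa/\eta)(\delta+1/N)$ and $\lambda=\eta/(\kappa(1-\eta))$. Inequality \eqref{eq:step} implies
\[
a(g)+M\le(1+\lambda)\bigl(a(g+s)+M\bigr).
\]
Let $g_i=\theta+(\rho-\theta)(1+\sigma)^i$, and let $n\ge1$ be the first index with $g_n>r$. No agent with gap $g_n$ can become qualified, so $a(g_n)\le\delta\le M$. Thus
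\[
\alpha\le a(g_0)\le2M(1+\lambda)^n\le4M(1+\lambda)^{n-1},
\]
where we used $\lambda\le1$. Since $\lambda=\sigma\Lambda/(1-\eta)$ and $\Lambda\ge1$, Bernoulli's inequality gives $1+\lambda\le(1+\sigma)^{\Lambda/(1-\eta)}$. By the choice of $n$, we have $(1+\sigma)^{n-1}\le(r-\theta)/(\rho-\theta)$. The theorem follows.
\end{proof}

Together with Theorem~\ref{thm:code}, this determines the required number of features.

\begin{corollary}\label{cor:sharp}
Fix $\kappa>1$, $\gamma\in(0,1)$, and any set of gaming features whose largest efficiency is $\kappa r$. Let $k^*(\delta)$ be the least number of improvement features, all of efficiency $r$, for which some random classifier has reach $(1-\gamma)r$ and error $\delta$. As $\delta\to0$,
\[
\frac{\kappa(\kappa-1)}{\ln\frac1{1-\gamma}}-o(1)\ \le\ \frac{k^*(\delta)}{\ln(1/\delta)}\ \le\ \frac{\kappa\,(\sqrt{\kappa-1+\gamma}+\sqrt\gamma)^2}{\gamma}+o(1).
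\]
As $\gamma\to0$, both limits are $(1+O(\sqrt\gamma))\,\kappa(\kappa-1)/\gamma$. For all $\kappa\ge2$ and $\gamma\le1/2$, they differ by a factor of less than $6$.
\end{corollary}
\begin{proof}
The upper bound is Theorem~\ref{thm:code}(i). For the lower bound, a classifier with the stated reach and error satisfies the hypotheses of Theorem~\ref{thm:lower} for every $N$, with $\theta=0$, $\rho=(1-\gamma)r$, and $\alpha=1-\delta$. Let $N\to\infty$ and take $\eta=1/\ln(1/\delta)$. Taking logarithms gives
\[
\Lambda\ln\frac1{1-\gamma}\ge(1-o(1))\ln\frac1\delta .
\]
For small $\delta$ this forces $\Lambda>1$, so $\Lambda=k/(\kappa(\kappa-1))$.

With $z=\gamma/(\kappa-1)$, the ratio of the two limits is $(\sqrt{1+z}+\sqrt z)^2\,\gamma^{-1}\ln\frac1{1-\gamma}$. This is $1+O(\sqrt\gamma)$ for fixed $\kappa$, and it is less than $6$ when $z,\gamma\le1/2$.
\end{proof}

\begin{remark}
Setting $\delta=0$ in Theorem~\ref{thm:lower} shows that no classifier has both positive reach and zero error. A deterministic classifier with error below $1$ has zero error, so the random draw is necessary.
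\end{remark}

\begin{remark}
The results also apply to unequal efficiencies $r_1\ge r_2\ge\cdots$ of the improvement features, with $r_1<R$. Theorem~\ref{thm:code}(ii) applies to the best $k$ of them with $r=r_k$, and gives reach close to $r_k$ once $k$ is a large multiple of $(R/r_k)^2\ln(1/\delta)$. Conversely, apply Theorem~\ref{thm:lower} with $r=r_1$, $\theta=r_{k+1}$, and $\eta=1/2$. For $\delta\le1/2$, the reach is at most
\[
r_{k+1}+(r_1-r_{k+1})(16\kappa\delta)^{1/(2\Lambda)}.
\]
So a few highly efficient improvement features add little when the error must be small.
\end{remark}

\section{Algorithmic Results for Unknown Improvement Features}\label{sec:unknown}

So far the designer has known a set of improvement features. In this section we put staircases on features of both kinds. We make the total length of the steps available to an agent only slightly more than $1$. An agent who spends nearly its whole value must then climb nearly all of them, so its effort is spread evenly.

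\begin{theorem}\label{thm:unknown}
In the linear model, suppose that all efficiencies are at most $R$. Let $J$ be any set of $k$ features of efficiency at least $r>0$, let $\delta\in(0,1)$, and suppose that
\[
\xi=\kappa\sqrt{32\ln(5/\delta)/k}\le1 .
\]
For every $\mu\ge0$ there is a monotone random classifier, constructed without knowledge of $I$, with the following property. For every set $I$ of improvement features such that
\[
\frac1k\sum_{j\in J\cap I}r_j\ge\mu,
\]
it has reach $\mu-7R\xi$ and error $\delta$. Its score can be evaluated in time $O(d)$.
\end{theorem}
\begin{proof}
For $j\in J$, let $\ell_j=4R(1+\xi)/(r_jk)\le8\kappa/k$. Let $\phi_j$ be a continuous sawtooth with mean zero and period $2R\ell_j/r_j$. It rises with slope $2R-r_j$ on an interval of length $\ell_j$, and falls with slope $-r_j$ on the rest of the period. Draw independent uniform phases $\omega_j$, and accept $x$ when
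\[
S(x):=F(x)+\sum_{j\in J}\phi_j(x_j+\omega_j)\ \ge\ T:=2R-\mu+5R\xi .
\]
In a feature of $J$, the score $S$ has slope $2R$ on the rising parts and slope $0$ elsewhere. In any other feature its slope is at most $R$.

Fix $x$ and $I$. Let $C_j\in[0,\ell_j]$ be the distance from $x_j$ to the top of its current rising part, or $0$ if $x_j$ is on a falling part. Then $\E C_j=r_j\ell_j/(4R)=(1+\xi)/k$. The variables $C_j$, $r_jC_j/R$, and $\phi_j/(2R)$ each lie in an interval of length $8\kappa/k$. By Hoeffding's inequality, a given one-sided deviation of $\xi$ in any of their sums has probability at most $\delta/5$. So with probability at least $1-\delta$,
\[
1\le\sum_{j\in J}C_j\le1+2\xi,\qquad
\sum_{j\in J\cap I}r_jC_j\ge\mu-R\xi,\qquad
|S(x)-F(x)|\le2R\xi .
\]
Assume that these inequalities hold. No move raises $S$ at a rate above $2R$, and the agent can attain this rate for a total cost of $1$. Hence it is classified as positive exactly when $S(x)+2R\ge T$. This holds whenever its gap is at most $\mu-7R\xi$.

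It remains to show that a positively classified agent is qualified. Its cheapest move $w$ has length $u=(T-S(x))^+/(2R)\le1$ and raises $S$ at rate $2R$ throughout. So $w$ is supported on $J$, and $w_j\le C_j$ for each $j$. Its true improvement is therefore
\[
\sum_{j\in J\cap I}r_jw_j\ \ge\ \sum_{j\in J\cap I}r_jC_j-R\Bigl(\sum_{j\in J}C_j-u\Bigr)\ \ge\ \mu-3R\xi-R(1-u).
\]
Also $F(x)\ge S(x)-2R\xi\ge T-2Ru-2R\xi$. Adding the two bounds, the value of $F$ at the true position is at least
\[
T+\mu-5R\xi-R(1+u)=R(1-u)\ge0. \qedhere
\]
\end{proof}

\begin{remark}
The analysis concerns one agent at a time, so the set $I$ may differ from agent to agent. For example, suppose that all features have efficiency $r$ and that each agent can game an unknown tenth of them. For fixed $\delta$, the reach tends to $0.9r$ as $k$ grows.
\end{remark}

\appendix
\section{Missing Proofs of Sections~\ref{sec:model} and~\ref{sec:alg}}\label{app}

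\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Suppose that the classifier has reach $\rho>0$ and error $\delta$. Choose points $x$ and $x'$ with gaps $\rho$ and $2r$. Let $y$ be a standard Gaussian vector in the hyperplane orthogonal to the weight vector of $F$, independent of the classifier. Consider agents starting at $x+My$ and $x'+My$. Their gaps do not depend on $M$ or $y$.

If the drawn halfspace has a normal proportional to the weight vector of $F$, no cheapest move raises an improvement feature. The first agent is then not a true positive.

For any other halfspace, the set of starting points that are classified as positive is either all of $\R^d$ or a translate of that halfspace. The inner product of its normal with $y$ is almost surely nonzero. So, with probability tending to $1$ as $M\to\infty$, the two agents receive the same classification. The second agent is a false positive whenever it is classified as positive.

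Thus the first agent is a true positive with probability at most $\delta+o(1)$. It follows that $1-\delta\le\delta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:direction}]
The function $D$ is positively homogeneous and is positive away from the origin. Consider any density that depends on $v$ only through $D(v)$. By polar coordinates, $v/D(v)$ is independent of $D(v)$, and its law is the same for all such densities. Since $f$ is a function of $v/D(v)$, this proves the first claim. It also allows us to compute the law of $f$ using the density proportional to $e^{-D(v)}$.

Under that density the coordinates are independent. Coordinate $j$ equals $Y_j/L$ with probability $q$ and $-Y_j/r$ otherwise, where $Y_j$ is a standard exponential variable independent of the sign. Hence $D(v)=\sum_jY_j$ has mean $m$, and $D(v)f=\sum_{j:v_j>0}Y_j$. Since $D(v)$ is independent of $f$, Jensen's inequality conditioned on $f$ gives
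\[
\E e^{-\lambda mf}\le\E e^{-\lambda D(v)f}=\Bigl(1-q+\frac q{1+\lambda}\Bigr)^m\le e^{-qm\lambda/(1+\lambda)}. \qedhere
\]
\end{proof}

\end{document}
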